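\documentclass{amsart}
\usepackage{amssymb,amsmath,mathtools,a4wide,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\MRs}{\mathrm{MR}}
\newcommand{\Xtr}{X_{\mathrm{tr}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ceqq}{\coloneqq}

\begin{document}

\title[Critical singular perturbations: a short proof]{A short proof of maximal regularity under critical singular perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

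\begin{abstract}
Theewis and Veraar proved a weighted maximal regularity theorem for $u'+(A+B)u=f$ in which $B$ is only critically integrable in time, and both $B$ and $f$ may involve several scales. We give a short proof of this theorem in full generality. A pointwise bound for the $K$-functional replaces the use of weighted Besov and Triebel--Lizorkin spaces, and an algebraic identity replaces the gluing of local solutions. The constant we obtain has the optimal order of growth in $B$. The argument also yields their other perturbation theorems, under fewer hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

Maximal $L^p$-regularity supplies the linear estimates behind much of the theory of nonlinear parabolic equations; see \cite{HNVW3,PS16} and, for stochastic equations, \cite{AV25}. This note concerns the stability of these estimates for the problem
\begin{equation}\label{eq:P}
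u'+(A+B)u=f,\qquad u(0)=u_0,
\end{equation}
where $A$ has maximal regularity and $B$ is of lower order but unbounded in time. Such problems arise as linearized skeleton equations in the theory of large deviations. There the integrability of $\|B(\cdot)\|$ is critical, meaning that $Au$ and $Bu$ scale in the same way.

Pr\"uss and Schnaubelt \cite[Th.\ 3.1]{PS01} treated continuous $A$ under a subcritical condition on $B$. A critical result for coercive $A$ and $p=2$ is \cite[Cor.\ 3.5]{TV24}. The general critical theory is due to Theewis and Veraar \cite{TV26}. Their main theorem, \cite[Th.\ 3.11]{TV26}, allows power weights in time, arbitrary Banach spaces, and measurable unbounded $A$.

Its proof, the only one we know of, has two substantial parts. The first is an embedding of the solution space, derived from Sobolev and mixed derivative theorems for weighted vector-valued Besov and Triebel--Lizorkin spaces \cite{MV12,MV14}. The second is an inductive construction: the equation is restarted on successive intervals, a fixed point problem is solved on each, and the pieces are glued together with a recursive estimate. We replace these parts by two observations.
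\begin{enumerate}[\rm (1)]
\item The $K$-functional of $u(t)$ is bounded by local integrals of one scalar function. Consequently, the $L^p$-norm and both trace norms of $u$ are controlled by a single fractional integral (Proposition \ref{prop:emb}).
\item Let $S$ be the solution operator for $B=0$, and let $J_1,\dots,J_N$ be consecutive intervals partitioning $(0,T)$. Since $S$ is causal,
\[
I+SB=(I+S\one_{J_1}B)(I+S\one_{J_2}B)\cdots(I+S\one_{J_N}B).
\]
If $B$ is small on each $J_j$, every factor is invertible (Lemma \ref{lem:factor}). All operators here act on the whole of $(0,T)$, so the equation is never restarted and the weight causes no difficulty.
\end{enumerate}
We use no result of \cite{TV26}. Besides elementary properties of real interpolation, the outside input consists of three textbook theorems, stated in Subsection \ref{ss:prelim}. We first describe the results in two model cases.

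\subsection{Perturbations within the maximal regularity class}
Let $X_1\into X_0$ be Banach spaces and write $X_{\theta,s}=(X_0,X_1)_{\theta,s}$. The following is the unweighted case of \cite[Th.\ 2.5]{TV26}; see Theorem \ref{thm:first} for the general statement.

\begin{theorem}
Let $1<p<q<\infty$. If $A$ has maximal $L^p$-regularity and $B$ is a measurable family with $\|B(\cdot)\|_{\calL(X_{1-1/q,1},X_0)}\le b\in L^q(0,T)$, then $A+B$ has maximal $L^p$-regularity.
\end{theorem}

\subsection{Perturbations beyond the maximal regularity class}
For skeleton equations, $Bu$ has more regularity in space than $Au$ but less integrability in time. In a scale of spaces as in Subsection \ref{ss:setting}, the model case reads as follows.

\begin{theorem}
Let $p\in(2,\infty)$ and $\frac1r=\frac1p+\frac12$. Suppose that $A\in\calL(X_1,X_0)$ has maximal $L^p$-regularity on $X_0$, and maximal $L^r$-regularity on $X_{1/2}$ with domain $X_{3/2}$. Let $B$ be a measurable family with $\|B(\cdot)\|_{\calL(X_1,X_{1/2})}\le b\in L^2(0,T)$. Then for $u_0\in X_{1-1/p,p}$ and $f\in L^p(0,T;X_0)+L^r(0,T;X_{1/2})$, problem \eqref{eq:P} has exactly one strong solution in $L^p(0,T;X_1)\cap C([0,T];X_{1-1/p,p})$.
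\end{theorem}

The full result is Theorem \ref{thm:main}. Its proof consists of Lemmas \ref{lem:factor} and \ref{lem:SW}, Proposition \ref{prop:emb} and Subsection \ref{ss:proof}. Table \ref{tab} compares our statements with those of \cite{TV26}; there $N$ is the number of intervals on which $B$ is small.

\begin{table}[ht]
\centering
\caption{Comparison with \cite{TV26}}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Here & In \cite{TV26} & Gain in the statement\\ \hline
Th.\ \ref{thm:first} & Th.\ 2.5, 2.6 & no mapping condition on $A$; factor $2^N$ in place of $N!$ for $q>p$\\ \hline
Th.\ \ref{thm:main} & Th.\ 3.11 & factor $2^N$ in place of $N!$\\ \hline
Th.\ \ref{thm:endpoint} & Th.\ 4.3 & no auxiliary analytic semigroup\\ \hline
\end{tabular}
\end{table}

\subsubsection*{Origin of the ideas}
The setting, the estimates for $B$ by H\"older's inequality, and the partition according to the size of $B$ are taken from \cite{TV26}. So is the transference from auxiliary operators to $A$, for which \cite{TV26} refers to \cite[Th.\ 3.13]{AV25}. That causality and small diagonal blocks imply invertibility is a classical principle for abstract Volterra operators \cite{DS73,GK70,Ri65}, and the identity in (2) is the column factorization of a block triangular matrix. Bounding the $K$-functional by averaging in time is the standard device of the trace method \cite[\S3.12]{BL76}. Lemma \ref{lem:SW} is a case of the Stein--Weiss inequality \cite{HL28,SW58}, and its proof follows \cite{Be08,DDD11}. Our contribution is to show that these elementary tools suffice for the whole theorem.

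\section{Perturbations within the maximal regularity class}

\subsection{Preliminaries}\label{ss:prelim}
Throughout, $T\in(0,\infty)$, $p\in(1,\infty)$, $\kappa\in[0,p-1)$ and $w_\kappa(t)=t^\kappa$. The Banach space $X_1$ is continuously and densely embedded in $X_0$, and $\Xtr\ceqq X_{1-\frac{1+\kappa}p,p}$. All operator families are assumed strongly measurable in the strong operator topology. The letter $c$ denotes constants that depend only on the exponents and on the spaces, which are regarded as fixed. In particular, $c$ never depends on $T$.

Let $A\colon[0,T]\to\calL(X_1,X_0)$ and $f\in L^1(0,T;X_0)$. A \emph{strong solution} of
\begin{equation}\label{eq:P0}
u'+Au=f,\qquad u(0)=u_0
\end{equation}
is a function $u\in L^1(0,T;X_1)\cap W^{1,1}(0,T;X_0)$ with $Au\in L^1(0,T;X_0)$ that satisfies the equation almost everywhere and whose continuous version has the value $u_0$ at $0$. For $\tau\in(0,\infty)$ put
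\begin{align*}
\MRs^p(0,\tau)&\ceqq L^p(0,\tau,w_\kappa;X_1)\cap W^{1,p}(0,\tau,w_\kappa;X_0),\\
E(0,\tau)&\ceqq L^p(0,\tau,w_\kappa;X_1)\cap C([0,\tau];\Xtr)\cap C_{\kappa/p}((0,\tau];X_{1-\frac1p,p}).
\end{align*}
The last space consists of the continuous functions with finite norm $\sup_t t^{\kappa/p}\|u(t)\|_{X_{1-1/p,p}}$. We give $\MRs^p$ the maximum of its two norms and $E$ the sum of its three norms. The same definitions apply on $(0,\infty)$, with bounded continuous functions.

\begin{definition}[{\cite[Def.\ 2.1]{TV26}}]\label{def:MR}
The family $A$ has \emph{maximal $L^p(0,T,w_\kappa;X_0)$-regularity with constant $M$} if, for $u_0=0$ and each $f\in L^p(0,T,w_\kappa;X_0)$, problem \eqref{eq:P0} has a strong solution in $\MRs^p(0,T)$, and for each $\tau\in(0,T]$ every strong solution $u\in\MRs^p(0,\tau)$ on $(0,\tau)$ satisfies
\begin{equation}\label{eq:MR}
\|u\|_{\MRs^p(0,\tau)}\le M\|f\|_{L^p(0,\tau,w_\kappa;X_0)}.
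\end{equation}
\end{definition}

We will use the following three classical theorems.

\smallskip\noindent\emph{Traces} \cite[Th.\ L.2.3, Th.\ L.4.1, Cor.\ L.4.6]{HNVW3}. For $\tau\in(0,\infty]$ one has $\MRs^p(0,\tau)\into E(0,\tau)$, and
\begin{equation}\label{eq:trace}
\|u\|_{E(0,\tau)}\le c\|u\|_{\MRs^p(0,\tau)}\qquad\text{if }u(0)=0\text{ or }\tau=\infty.
\end{equation}
Conversely, for every $x\in\Xtr$ there is a function $z_x$ with
\begin{equation}\label{eq:lift}
z_x(0)=x,\qquad \|z_x\|_{\MRs^p(0,\infty)}+\|z_x\|_{E(0,\infty)}\le c\|x\|_{\Xtr}.
\end{equation}

\smallskip\noindent\emph{Reiteration} \cite[\S3.5]{BL76}. Let $(Y_0,Y_1)$ be a Banach couple and $0\le\theta_0<\theta_1\le1$. Let $U_0,U_1$ be Banach spaces with $(Y_0,Y_1)_{\theta_j,1}\into U_j\into(Y_0,Y_1)_{\theta_j,\infty}$, where this means $U_j=Y_{\theta_j}$ if $\theta_j\in\{0,1\}$. Then $(U_0,U_1)_{\eta,s}=(Y_0,Y_1)_{(1-\eta)\theta_0+\eta\theta_1,s}$ for $\eta\in(0,1)$ and $s\in[1,\infty]$.

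\smallskip\noindent\emph{The Hardy--Littlewood--Sobolev inequality} \cite{HL28}. If $1<r<p$ and $\delta=\frac1r-\frac1p$, then convolution with $|x|^{\delta-1}$ is bounded from $L^r(\R)$ to $L^p(\R)$.

\subsection{Factorization of causal operators}
A linear map $S$ between spaces of functions on $(0,T)$ is \emph{causal} if, for every $t$, the function $Sf$ vanishes a.e.\ on $(0,t)$ whenever $f$ does.

\begin{lemma}\label{lem:factor}
Let $Y\subseteq L^1(0,T;X_1)$ be a Banach space, $F\subseteq L^1(0,T;X_0)$ a vector space, and $S\colon F\to Y$ linear and causal. Let $B\colon[0,T]\to\calL(X_1,X_0)$, $0=t_0<\dots<t_N=T$ and $J_j=(t_{j-1},t_j)$. Suppose that
\[
\one_{J_j}Bv\in F\quad\text{and}\quad\|S(\one_{J_j}Bv)\|_Y\le\tfrac12\|v\|_Y,\qquad v\in Y,\ 1\le j\le N.
\]
Then $I+SB$ is invertible on $Y$, and $\|(I+SB)^{-1}\|\le2^N$.
\end{lemma}

\begin{proof}
Put $Q_j=S\one_{J_j}B$. By causality $Q_jv$ vanishes on $(0,t_{j-1})$. As $B$ acts pointwise in time, it follows that $Q_iQ_j=0$ for $i<j$. Therefore
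\[
(I+Q_1)(I+Q_2)\cdots(I+Q_N)=I+Q_1+\dots+Q_N=I+SB.
\]
By the Neumann series, each factor has an inverse of norm at most $2$.
\end{proof}

Suitable partitions are easy to find. If $q<\infty$ and $b\in L^q(0,T,w_\mu)$, then $t\mapsto\int_0^t|b|^qw_\mu$ is continuous. Hence, for each $n\ge1$, we can cut $(0,T)$ into $n$ intervals $J$ with
\begin{equation}\label{eq:cut}
\|b\|_{L^q(J,w_\mu)}=n^{-1/q}\|b\|_{L^q(0,T,w_\mu)}.
\end{equation}

\subsection{Main result}
As a first application we obtain \cite[Th.\ 2.5 and 2.6]{TV26} together. This subsection is not needed later.

\begin{theorem}\label{thm:first}
Let $A$ have maximal $L^p(0,T,w_\kappa;X_0)$-regularity with constant $M$. Let $q\in[p,\infty)$, and put $D=X_{1-1/q,1}$ if $q>p$ and $D=X_{1-1/p,p}$ if $q=p$. Let $B\colon[0,T]\to\calL(D,X_0)$ satisfy $\|B(\cdot)\|_{\calL(D,X_0)}\le b\in L^q(0,T)$. Then $A+B$ has maximal $L^p(0,T,w_\kappa;X_0)$-regularity with constant $2M\exp(cM^q\|b\|_{L^q(0,T)}^q)$.
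\end{theorem}

\begin{proof}
Fix $\tau\in(0,T]$. Let $F=L^p(0,\tau,w_\kappa;X_0)$ and $Y=\{u\in\MRs^p(0,\tau):u(0)=0\}$. By Definition \ref{def:MR}, applied after extending $f$ by zero, \eqref{eq:P0} with $u_0=0$ has a solution operator $S\colon F\to Y$. By \eqref{eq:MR} it is linear and causal, and $\|S\|\le M$.

Put $\eta=p/q$. For $q>p$, reiteration gives $D=(X_{1-1/p,p},X_1)_{1-\eta,1}$. So in both cases $\|x\|_D\le c\|x\|_{X_{1-1/p,p}}^{\eta}\|x\|_{X_1}^{1-\eta}$. For $v\in Y$ and an interval $J\subseteq(0,\tau)$, \eqref{eq:trace} and H\"older's inequality yield
\[
\|\one_JBv\|_F^p\le c\|v\|_Y^{p\eta}\int_Jb(t)^p\big(t^\kappa\|v(t)\|_{X_1}^p\big)^{1-\eta}\dd t\le c_1^p\|b\|_{L^q(J)}^p\|v\|_Y^p,
\]
with $c_1$ independent of $\tau$. By \eqref{eq:cut}, Lemma \ref{lem:factor} applies on $(0,\tau)$ with $N=1+\lfloor(2c_1M\|b\|_{L^q(0,T)})^q\rfloor$. A function $u\in Y$ solves \eqref{eq:P} with $u_0=0$ exactly when $(I+SB)u=Sf$. Thus there is precisely one solution, and $\|u\|_Y\le2^NM\|f\|_F$.
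\end{proof}

\section{Perturbations beyond the maximal regularity class}

\subsection{The mixed-scale setting}\label{ss:setting}
Let $\gamma_*>0$, and let $X_{1+\gamma_*}\into X_0$ continuously and densely. For $\lambda\in(0,1+\gamma_*)$ put $X_{\lambda,s}\ceqq(X_0,X_{1+\gamma_*})_{\lambda/(1+\gamma_*),s}$, and let $X_\lambda$ be any Banach space with
\[
X_{\lambda,1}\into X_\lambda\into X_{\lambda,\infty}.
\]
The spaces $X_\lambda$ and $X_{\lambda,s}$ decrease as $\lambda$ increases. By reiteration,
\begin{equation}\label{eq:reit}
(X_{\lambda_0},X_{\lambda_1})_{\theta,s}=X_{(1-\theta)\lambda_0+\theta\lambda_1,s},\qquad0\le\lambda_0<\lambda_1\le1+\gamma_*,\quad\theta\in(0,1).
\end{equation}
In particular, the notation agrees with the earlier one for $\lambda<1$.

\begin{definition}[{\cite[Def.\ 3.1]{TV26}}]
A triple $(r,\nu,\gamma)$ is \emph{$(p,\kappa)$-admissible} if $\gamma\in(0,1)\cap(0,\gamma_*]$, $\nu\ge0$, and
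\[
1+\nu<r\le p,\qquad\frac\kappa p\le\frac\nu r,\qquad0<\sigma\ceqq\frac{1+\nu}r-\frac{1+\kappa}p\le\gamma.
\]
\end{definition}

For such a triple let
\[
Z_{r,\nu,\gamma}\ceqq L^r(0,T,w_\nu;X_{1+\gamma})\cap W^{1,r}(0,T,w_\nu;X_\gamma),
\]
with the maximum norm. Since $\nu<r-1$, its elements lie in $L^1(0,T;X_{1+\gamma})\cap W^{1,1}(0,T;X_\gamma)$.

Fix admissible triples $(r_i,\nu_i,\gamma_i)$ for $1\le i\le k$, and write $Z_i=Z_{r_i,\nu_i,\gamma_i}$ and $E=E(0,T)$. The data and the solutions will belong to the sum spaces
\[
L_+\ceqq L^p(0,T,w_\kappa;X_0)+\sum_{i=1}^kL^{r_i}(0,T,w_{\nu_i};X_{\gamma_i}),\qquad\MRs_+\ceqq\MRs^p(0,T)+\sum_{i=1}^kZ_i.
\]
These are subspaces of $L^1(0,T;X_0)$, normed by the infimum over all decompositions of the sum of the norms of the summands.

\subsection{Embedding of the mixed-scale space}
The admissibility conditions are the hypotheses of a scalar inequality.

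\begin{lemma}\label{lem:SW}
Let $(r,\nu,\gamma)$ be $(p,\kappa)$-admissible. For measurable $g\ge0$ on $\R_+$ put $V(t)=\int_0^\infty|t-s|^{\sigma-1}g(s)\dd s$. Then $\|V\|_{L^p(\R_+,w_\kappa)}\le c\|g\|_{L^r(\R_+,w_\nu)}$.
\end{lemma}

\begin{proof}
Let $a=\frac{1+\nu}r$ and $d=\frac{1+\kappa}p$, so that $0<d<a<1$ and $\sigma=a-d$. Put $G(x)=e^{ax}g(e^x)$ and $W(x)=e^{dx}V(e^x)$. The claim is that $\|W\|_{L^p(\R)}\le c\|G\|_{L^r(\R)}$. The substitution $s=e^y$ gives
\[
W=\psi*G,\qquad\psi(x)=e^{dx}|e^x-1|^{\sigma-1}.
\]
The kernel $\psi$ is $O(|x|^{\sigma-1})$ near $0$, $O(e^{dx})$ at $-\infty$, and $O(e^{(a-1)x})$ at $+\infty$. If $r=p$, it suffices to note that $\psi\in L^1(\R)$. If $r<p$, then $\delta=\frac1r-\frac1p\le\sigma$ because $\frac\kappa p\le\frac\nu r$. Hence $\psi(x)\le c|x|^{\delta-1}$, and the Hardy--Littlewood--Sobolev inequality applies.
\end{proof}

The next proposition takes the place of \cite[Prop.\ 3.4, Lem.\ 3.5, Cor.\ 3.6]{TV26}.

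\begin{proposition}\label{prop:emb}
Let $(r,\nu,\gamma)$ be $(p,\kappa)$-admissible. Every $u\in Z_{r,\nu,\gamma}$ belongs to $E$, and
\[
\|u\|_E\le c\big(\|u\|_{Z_{r,\nu,\gamma}}+T^{\frac{1+\nu}r-1}\|u(0)\|_{X_\gamma}\big).
\]
In particular, $\MRs_+\subseteq E$.
\end{proposition}

\begin{proof}
Define
\[
g(s)=\|u'(s)\|_{X_\gamma}+\|u(s)\|_{X_{1+\gamma}}+T^{-1}\|u(0)\|_{X_\gamma}\quad\text{for }s\in(0,T),
\]
and $g=0$ elsewhere. Let $V$ be as in Lemma \ref{lem:SW}. By that lemma, it is enough to show that $u\in E$ and $\|u\|_E\le c\|V\|_{L^p(\R_+,w_\kappa)}$.

\emph{Step 1: the pointwise bound.} Let $K(h,x)=\inf\{\|x-m\|_{X_\gamma}+h\|m\|_{X_{1+\gamma}}:m\in X_{1+\gamma}\}$. We claim that
\begin{equation}\label{eq:K}
K(h,u(t))\le\int_{t-h}^{t+h}g(s)\dd s,\qquad t\in[0,T],\ h>0.
\end{equation}
If $h\le T$, choose an interval $J\subseteq[0,T]$ of length $h$ containing $t$, and take $m=\frac1h\int_Ju$. Then $\|u(t)-m\|_{X_\gamma}\le\int_J\|u'\|_{X_\gamma}$ and $h\|m\|_{X_{1+\gamma}}\le\int_J\|u\|_{X_{1+\gamma}}$. If $h>T$, take $m=0$ and use $\|u(t)\|_{X_\gamma}\le\int_0^Tg$.

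\emph{Step 2: the $L^p$-norm.} Since $\sigma\le\gamma$, \eqref{eq:reit} gives $(X_\gamma,X_{1+\gamma})_{1-\sigma,1}=X_{1+\gamma-\sigma,1}\into X_{1,1}\into X_1$. By \eqref{eq:K} and Fubini's theorem,
\[
\|u(t)\|_{X_1}\le c\int_0^\infty h^{\sigma-2}K(h,u(t))\dd h\le\frac c{1-\sigma}V(t).
\]

\emph{Step 3: the two trace norms.} Let $\alpha\in\{0,\kappa\}$ and $\theta=1-\sigma-\frac{1+\alpha}p$. Then $1-\frac{1+\nu}r\le\theta<1$, so $\theta\in(0,1)$. As in Step 2, $(X_\gamma,X_{1+\gamma})_{\theta,p}=X_{\gamma+\theta,p}\into X_{1-\frac{1+\alpha}p,p}$, that is,
\begin{equation}\label{eq:norm}
\|x\|_{X_{1-\frac{1+\alpha}p,p}}^p\le c\int_0^\infty h^\alpha\big(h^{\sigma-1}K(h,x)\big)^p\dd h.
\end{equation}
Every $s\in(t-h,t+h)$ lies within distance $2h$ of $t+h$. Thus \eqref{eq:K} implies $h^{\sigma-1}K(h,u(t))\le2V(t+h)$. Since $t^{\kappa-\alpha}h^\alpha\le(t+h)^\kappa$, we obtain
\begin{equation}\label{eq:tail}
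t^{\kappa-\alpha}\int_0^\varepsilon h^\alpha\big(h^{\sigma-1}K(h,u(t))\big)^p\dd h\le2^p\int_t^{t+\varepsilon}s^\kappa V(s)^p\dd s,\qquad0<\varepsilon\le\infty.
\end{equation}
With $\varepsilon=\infty$, this bounds $\sup_t\|u(t)\|_{\Xtr}$ (take $\alpha=\kappa$) and $\sup_tt^{\kappa/p}\|u(t)\|_{X_{1-1/p,p}}$ (take $\alpha=0$).

For continuity, apply \eqref{eq:norm} to $x=u(t)-u(t')$ and split the integral at $h=\varepsilon$. By \eqref{eq:tail}, the part with $h<\varepsilon$ tends to $0$ as $\varepsilon\downarrow0$. The convergence is uniform in $t,t'\in[0,T]$ if $\alpha=\kappa$, and uniform on compact subsets of $(0,T]$ if $\alpha=0$. Since $K(h,x)\le\|x\|_{X_\gamma}$ and $\theta>0$, the part with $h>\varepsilon$ is at most $C_\varepsilon\|u(t)-u(t')\|_{X_\gamma}^p$. This tends to $0$ as $t'\to t$. Hence $u\in E$.

The last assertion follows since also $\MRs^p(0,T)\subseteq E$.
\end{proof}

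\subsection{Main result}
The following hypotheses are \cite[Ass.\ 3.7 and 3.9]{TV26}, except that we ask for auxiliary operators only at the $k$ triples that occur.

\begin{assumption}\label{ass:A}
The families $A,A_1,\dots,A_k\colon[0,T]\to\calL(X_1,X_0)$ satisfy:
\begin{enumerate}[\rm (1)]
\item $A$ has maximal $L^p(0,T,w_\kappa;X_0)$-regularity with constant $M$.
\item Each $A_i$ restricts to a family in $\calL(X_{1+\gamma_i},X_{\gamma_i})$ that has maximal $L^{r_i}(0,T,w_{\nu_i};X_{\gamma_i})$-regularity with constant $M$.
\item There is a constant $C_*$ such that for all $u\in E$ and all $i$,
\[
\|Au\|_{L^p(0,T,w_\kappa;X_0)}\le C_*\|u\|_E,\qquad\|A_iu\|_{L^p(0,T,w_\kappa;X_0)}\le C_*\|u\|_E.
\]
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass:B}
$B=\sum_{i=1}^kB_i$ with $B_i\colon[0,T]\to\calL(X_1,X_{\gamma_i})$. If $r_i=p$, then $B_i=0$. If $r_i<p$, then
\[
\|B_i(\cdot)\|_{\calL(X_1,X_{\gamma_i})}\le b_i\in L^{q_i}(0,T,w_{\mu_i}),\qquad\text{where}\quad\frac1{q_i}=\frac1{r_i}-\frac1p,\quad\frac{\mu_i}{q_i}=\frac{\nu_i}{r_i}-\frac\kappa p.
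\]
\end{assumption}

For an interval $J\subseteq(0,T)$ put $\beta(J)=\sum_{r_i<p}\|b_i\|_{L^{q_i}(J,w_{\mu_i})}$, and let $\beta=\beta((0,T))$. Let $q$ be the largest $q_i$, with $q=1$ if there is none.

\begin{theorem}[{\cite[Th.\ 3.11]{TV26}}]\label{thm:main}
Under Assumptions \ref{ass:A} and \ref{ass:B}, problem \eqref{eq:P} has a strong solution $u\in\MRs_+$ for all $u_0\in\Xtr$ and $f\in L_+$. It is unique in $\MRs_+$, and even in $E$. Moreover,
\[
\|u\|_{\MRs_+}+\|u\|_E\le C\big(\|u_0\|_{\Xtr}+\|f\|_{L_+}\big),
\]
where
\[
C=C_0\,2^{(k+1)(1+(2C_0\beta)^q)},\qquad C_0=c(1+M)^2(1+C_*).
\]
\end{theorem}

Thus $C$ is nondecreasing in $\beta$, $M$ and $C_*$, and does not otherwise depend on $T$ or on the operators.

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proof}
\emph{Step 1: uniqueness and causality for $B=0$.} Let $u\in E$ be a strong solution of \eqref{eq:P0} with $u_0=0$, and suppose that $f=0$ a.e.\ on $(0,\tau)$. On this interval $u'=-Au\in L^p(0,\tau,w_\kappa;X_0)$ by Assumption \ref{ass:A}(3). So $u\in\MRs^p(0,\tau)$, and \eqref{eq:MR} gives $u=0$ on $[0,\tau]$. Taking $\tau=T$ shows that \eqref{eq:P0} has at most one strong solution in $E$.

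\smallskip
\emph{Step 2: existence for $B=0$.} Write $f=f_0+\dots+f_k$ as in the definition of $L_+$, and let $z=z_{u_0}$ be as in \eqref{eq:lift}. For $1\le i\le k$, let $v_i\in Z_i$ solve $v_i'+A_iv_i=f_i$ with $v_i(0)=0$. By Proposition \ref{prop:emb},
\[
\|v_i\|_{Z_i}+\|v_i\|_E\le cM\|f_i\|_{L^{r_i}(0,T,w_{\nu_i};X_{\gamma_i})}.
\]
By Assumption \ref{ass:A}(3), the right-hand side of
\[
y'+Ay=f_0-z'-Az+\sum_{i=1}^k(A_i-A)v_i,\qquad y(0)=0,
\]
lies in $L^p(0,T,w_\kappa;X_0)$. Let $y\in\MRs^p(0,T)$ be the solution. Then $u=z+y+\sum_iv_i\in\MRs_+$ is a strong solution of \eqref{eq:P0}. By Step 1 it is independent of the choices made, so we may denote it by $U(u_0,f)$, and $U$ is linear. Estimate $z$ by \eqref{eq:lift}, the $v_i$ as above, and $y$ by \eqref{eq:MR} and \eqref{eq:trace}. Taking the infimum over all decompositions of $f$, we get
\begin{equation}\label{eq:U}
\|U(u_0,f)\|_{\MRs_+}+\|U(u_0,f)\|_E\le C_0\big(\|u_0\|_{\Xtr}+\|f\|_{L_+}\big).
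\end{equation}

\smallskip
\emph{Step 3: the perturbation.} Let $Y=L^p(0,T,w_\kappa;X_1)$ and $S=U(0,\cdot)\colon L_+\to Y$. Then $S$ is causal by Step 1, and $\|S\|\le C_0$. H\"older's inequality, applied to each $B_i$, gives
\begin{equation}\label{eq:Holder}
\|\one_JBv\|_{L_+}\le\beta(J)\|v\|_Y,\qquad v\in Y.
\end{equation}
Put $n=1+\lfloor(2C_0\beta)^q\rfloor$. For each $b_i$, cut $(0,T)$ into $n$ intervals as in \eqref{eq:cut}. The common refinement has at most $kn$ intervals $J$, and each satisfies $\beta(J)\le n^{-1/q}\beta\le1/(2C_0)$. By Lemma \ref{lem:factor}, $I+SB$ is invertible on $Y$, with inverse of norm at most $2^{kn}$.

Now consider, for $u\in Y$, the equation
\begin{equation}\label{eq:fix}
u=U(u_0,f-Bu),\qquad\text{that is,}\qquad(I+SB)u=U(u_0,f).
\end{equation}
Every strong solution $u\in E$ of \eqref{eq:P} satisfies \eqref{eq:fix}, by \eqref{eq:Holder} and Step 1. Conversely, if $u\in Y$ satisfies \eqref{eq:fix}, then by Step 2 it lies in $\MRs_+$ and is a strong solution of \eqref{eq:P}. Since \eqref{eq:fix} has exactly one solution and $\MRs_+\subseteq E$, existence and uniqueness follow.

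Finally, let $R=\|u_0\|_{\Xtr}+\|f\|_{L_+}$. Then $\|u\|_Y\le2^{kn}C_0R$, so \eqref{eq:U}, \eqref{eq:Holder} and \eqref{eq:fix} give
\[
\|u\|_{\MRs_+}+\|u\|_E\le C_0\big(R+\beta\|u\|_Y\big)\le C_0(1+C_0\beta)2^{kn}R.
\]
This is at most $CR$, because $n\le1+(2C_0\beta)^q$ and $1+x\le2^{1+x^q}$ for $x\ge0$. \qed

\begin{remark}
The growth $\log C=O(\beta^q)$ cannot be improved in general. Take $T=1$, $k=1$, $\kappa=\nu=0$ and $\gamma=\frac1r-\frac1p=\frac1q$. On $X_0=\ell^2$ let $Ae_m=me_m$ for $m\ge1$, and put $X_\lambda=D(A^\lambda)$, $A_1=A$ and $B=-\beta A^{1-\gamma}$. Assumption \ref{ass:A} holds with constants independent of $\beta$, since $A$ is positive and self-adjoint on each $X_\lambda$ (see \cite[Cor.\ 17.3.8]{HNVW3}). For $\beta=2m^\gamma$, $u_0=e_m$ and $f=0$, the solution is $u(t)=e^{mt}e_m$. Hence any valid constant is at least $e^m=\exp((\beta/2)^q)$.
\end{remark}

\section{Perturbations beyond the maximal regularity class: the endpoint $r=1$}

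In this section only the couple $X_1\into X_0$ is given, and $\kappa=0$. Thus $\Xtr=X_{1-1/p,p}$ and $E=L^p(0,T;X_1)\cap C([0,T];\Xtr)$. Put $F=L^p(0,T;X_0)+L^1(0,T;\Xtr)$ and $p'=p/(p-1)$.

\subsection{Main result}
In \cite[Th.\ 4.3]{TV26} the next theorem is proved under the further assumption that $X_1$ is the domain of the generator of an analytic semigroup on $X_0$.

\begin{theorem}\label{thm:endpoint}
Let $A$ have maximal $L^p(0,T;X_0)$-regularity with constant $M$, and suppose that $\|Au\|_{L^p(0,T;X_0)}\le C_*\|u\|_E$ for $u\in E$. Let $B\colon[0,T]\to\calL(X_1,\Xtr)$ satisfy $\|B(\cdot)\|_{\calL(X_1,\Xtr)}\le b\in L^{p'}(0,T)$. Then for all $u_0\in\Xtr$ and $f\in F$, problem \eqref{eq:P} has a unique strong solution $u\in E$, and
\[
\|u\|_E\le C\big(\|u_0\|_{\Xtr}+\|f\|_F\big).
\]
Here $C$ is as in Theorem \ref{thm:main}, with $k=1$, $q=p'$ and $\beta=\|b\|_{L^{p'}(0,T)}$.
\end{theorem}

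\subsection{Proof of Theorem \ref{thm:endpoint}}
Steps 1 and 3 of Subsection \ref{ss:proof} apply with $F$ in place of $L_+$, $E$ in place of $\MRs_+$, and $\beta(J)=\|b\|_{L^{p'}(J)}$. It remains to carry out Step 2. We adapt the Minkowski argument of \cite[Lem.\ 4.4]{TV26}, credited there to E.~Lorist, using the functions $z_x$ from \eqref{eq:lift} in place of semigroup orbits.

Let $f=f_0+g$ with $f_0\in L^p(0,T;X_0)$ and $g\in L^1(0,T;\Xtr)$. Expanding $g$ in a series of simple functions, we find $\phi_n\in L^1(0,T)$ and $x_n\in\Xtr$ with
\[
g=\sum_n\phi_nx_n,\qquad\sum_n\|\phi_n\|_{L^1(0,T)}\|x_n\|_{\Xtr}\le2\|g\|_{L^1(0,T;\Xtr)}.
\]
Write $(\phi*z)(t)=\int_0^t\phi(s)z(t-s)\dd s$, and define
\[
v=z_{u_0}+\sum_n\phi_n*z_{x_n},\qquad h=z_{u_0}'+\sum_n\phi_n*z_{x_n}'.
\]
By Minkowski's inequality and \eqref{eq:lift}, these series converge absolutely in $E$ and in $L^p(0,T;X_0)$ respectively, and
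\[
\|v\|_E+\|h\|_{L^p(0,T;X_0)}\le c\big(\|u_0\|_{\Xtr}+\|g\|_{L^1(0,T;\Xtr)}\big).
\]
Since $(\phi*z_x)'=\phi x+\phi*z_x'$, we have $v\in W^{1,1}(0,T;X_0)$, $v'=g+h$ and $v(0)=u_0$. Let $y\in\MRs^p(0,T)$ solve $y'+Ay=f_0-h-Av$ with $y(0)=0$. Then $u=v+y$ is a strong solution of \eqref{eq:P0}. By \eqref{eq:MR} and \eqref{eq:trace}, and after taking the infimum over all decompositions of $f$,
\[
\|u\|_E\le c(1+M)(1+C_*)\big(\|u_0\|_{\Xtr}+\|f\|_F\big).
\]
This is the required analogue of \eqref{eq:U}. \qed

\begin{thebibliography}{99}

\bibitem{AV25} A.~Agresti and M.~Veraar, \emph{Nonlinear SPDEs and maximal regularity: an extended survey}, arXiv:2501.18561.

\bibitem{Be08} W.~Beckner, \emph{Pitt's inequality with sharp convolution estimates}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1871--1885.

\bibitem{BL76} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

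\bibitem{DDD11} P.~L.~De N\'apoli, I.~Drelichman and R.~G.~Dur\'an, \emph{On weighted inequalities for fractional integrals of radial functions}, Illinois J. Math. \textbf{55} (2011), 575--587.

\bibitem{DS73} R.~M.~De Santis, \emph{On a generalized Volterra equation in Hilbert space}, Proc. Amer. Math. Soc. \textbf{38} (1973), 563--570.

\bibitem{GK70} I.~C.~Gohberg and M.~G.~Kre\u{\i}n, \emph{Theory and applications of Volterra operators in Hilbert space}, Transl. Math. Monogr. 24, Amer. Math. Soc., 1970.

\bibitem{HL28} G.~H.~Hardy and J.~E.~Littlewood, \emph{Some properties of fractional integrals. I}, Math. Z. \textbf{27} (1928), 565--606.

\bibitem{HNVW3} T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis, \emph{Analysis in Banach spaces. Vol.~III}, Springer, 2023.

\bibitem{MV12} M.~Meyries and M.~Veraar, \emph{Sharp embedding results for spaces of smooth functions with power weights}, Studia Math. \textbf{208} (2012), 257--293.

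\bibitem{MV14} M.~Meyries and M.~Veraar, \emph{Traces and embeddings of anisotropic function spaces}, Math. Ann. \textbf{360} (2014), 571--606.

\bibitem{PS01} J.~Pr\"uss and R.~Schnaubelt, \emph{Solvability and maximal regularity of parabolic evolution equations with coefficients continuous in time}, J. Math. Anal. Appl. \textbf{256} (2001), 405--430.

\bibitem{PS16} J.~Pr\"uss and G.~Simonett, \emph{Moving interfaces and quasilinear parabolic evolution equations}, Monogr. Math. 105, Birkh\"auser, 2016.

\bibitem{Ri65} J.~R.~Ringrose, \emph{On some algebras of operators}, Proc. London Math. Soc. (3) \textbf{15} (1965), 61--83.

\bibitem{SW58} E.~M.~Stein and G.~Weiss, \emph{Fractional integrals on $n$-dimensional Euclidean space}, J. Math. Mech. \textbf{7} (1958), 503--514.

\bibitem{TV24} E.~Theewis and M.~Veraar, \emph{Large deviations for stochastic evolution equations in the critical variational setting}, arXiv preprint, 2024.

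\bibitem{TV26} E.~Theewis and M.~Veraar, \emph{Maximal regularity for evolution equations with critical singular perturbations}, arXiv:2602.00895.

\end{thebibliography}

\end{document}
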